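\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newcommand{\rpn}{\mathsf{rpn}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\arith}{\mathsf{arith}}
\newcommand{\Ldiv}{L^{\mathrm{div}}_{n,p}}
\newcommand{\Leven}{L^{\mathrm{even}}_{n,k}}

\title{Regular expression length via log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cseresnyes and Seiwert gave two general lower bounds on the length of regular expressions for finite languages, and applied them to six families: the binomial, threshold, Dyck, divisibility, parity and permutation languages. We give a short, self-contained proof of these results. All six applications come from one inequality. If a log-convex function $m$ bounds the number of words that can fill a gap of given length in a language $L\subseteq\Sigma^n$, then every expression for $L$ has length at least $|L|/(m(n/2)\,m(n/4)\,m(n/8)\cdots)$. The proof is an induction of a few lines. It needs no decomposition of the expression and no result from arithmetic complexity, and the bounds it gives are at least as strong as the original ones.
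\end{abstract}

\section{Introduction}

A finite language can have a small automaton and still need a long regular expression. Cseresnyes and Seiwert~\cite{CS} established this for several natural languages, answering questions of Ellul, Krawetz, Shallit and Wang~\cite{EKSW}. For most of these languages the obvious expression cuts the words in the middle and recurses on both halves. The difficulty in a lower bound is to rule out a large gain from uneven cuts. We show that convexity alone does this.

\subsection{Related work}

\paragraph{Reduction to arithmetic formulas.}
The first method of~\cite{CS} turns an expression over $\{0,1\}$ into a monotone arithmetic formula, refining a Boolean translation from~\cite{EKSW}. The bounds for the binomial, threshold and Dyck languages then rest on a theorem of Hrube\v{s} and Yehudayoff~\cite{HY}. Its proof writes a formula as a sum of balanced products, and maximizes a product of many binomial coefficients by calculus and Stirling's formula.

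\paragraph{Log-product expressions.}
The second method of~\cite{CS}, adapted from~\cite{HY,SY}, writes an expression as a union of log-product expressions, whose words must then be counted. For divisibility and parity, this uses a lemma that regroups the factors into long blocks. Parity also uses an exact formula for the random walk on the hypercube~\cite{DGM}. Permutations are handled by a separate induction, with an entropy estimate and a table of small cases.

\paragraph{Counting words per leaf.}
Bounding the output of a monotone formula inductively through a growth function goes back to Shamir and Snir~\cite{SS} and Snir~\cite{Snir}; see~\cite{DR} for a recent account. For regular expressions, Mousavi~\cite{Mou} used an induction with weights on words. Molina Lovett and Shallit~\cite{MLS} determined the optimal expression for permutations by an induction on the number of leaves per word. Their induction is the closest predecessor of ours. It is short, but the proof that the middle cut is best takes several pages of estimates specific to permutations.

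\paragraph{Our contribution.}
We keep this style of induction, and we keep the observation from~\cite{CS,HY} that a subexpression inherits the constraint defining the language. What we add is that a log-convex growth function solves the resulting recurrence in closed form. Three elementary choices of that function cover all six languages, and none of the tools listed in the first two paragraphs is needed for them.

\section{Results}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We write $\rpn(L)$ for the least number of nodes in the syntax tree of a regular expression for $L$. An expression is \emph{homogeneous} if all its words have the same length, called its \emph{degree}.

\paragraph{The theorem of Cseresnyes and Seiwert.}
For $L\subseteq\{0,1\}^n$, let $\arith(L)$ be the least number of nodes in a monotone arithmetic formula whose monomials are exactly $x_1^{w_1}\cdots x_n^{w_n}$ for $w\in L$. Such a formula has gates $+$ and $\times$, and its leaves hold variables or nonnegative constants. A \emph{log-product} expression is a letter, or has the form $BT$ or $TB$ with $B$ log-product, $T$ homogeneous and $\deg B\ge\deg T$. The languages considered are:
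\begin{itemize}\itemsep0pt
\item $B_{n,k}$ and $T_{n,k}$, the words in $\{0,1\}^n$ with exactly $k$ and at least $k$ ones, for $1\le k\le n/2$;
\item $D_{2n}$, the Dyck words of length $2n$;
\item $\Ldiv$, the $n$-bit binary numbers (leading zeros allowed) divisible by an odd $p\ge3$;
\item $\Leven$, the words in $[k]^n$ in which each letter occurs an even number of times, for $k\ge2$ and even $n$;
\item $P_n$, the permutations of $[n]$.
\end{itemize}

\begin{result}[\cite{CS}]\label{res:main}
Let $L\subseteq\Sigma^n$ be nonempty, with $n\ge1$.
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] If $\Sigma=\{0,1\}$, then $\rpn(L)\ge\arith(L)$.
\item[\textup{(b)}] If every log-product expression describing a subset of $L$ describes at most $h$ words, then $\rpn(L)\ge|L|/h$.
\item[\textup{(c)}] The lower bounds in the middle column of Table~\ref{tab} hold.
\end{enumerate}
\end{result}

\begin{table}[ht]
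\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
language & lower bound in \cite{CS} & lower bound proved here\\ \hline
$B_{n,k}$, $T_{n,k}$ & $nk^{\Omega(\log k)}$ & $n(2k)^{(\log k)/4-2}$\\
$L\subseteq B_{n,k}$, $|L|=\delta\binom nk$ & $\delta nk^{\Omega(\log k)}$ & $\delta n(2k)^{(\log k)/4-2}$\\
$D_{2n}$ & $n^{\Omega(\log n)}$ & $n^{(\log n)/4-O(1)}$\\
$\Ldiv$ & $\Omega(n^{-1}p^{\log(n/\log p)-2})$ & $n^{-1}p^{\log(n/\log p)-1}$\\
$\Leven$ & $\Omega\big((n/(4k\ln k))^{k-2}\big)$ & $(n/(2k-2))^{k-1}$\\
$P_n$ & $\Omega(4^nn^{-(\log n)/4-3/4})$ & $\Omega(4^nn^{-(\log n)/4-0.7})$
\end{tabular}
\caption{Lower bounds on $\rpn$. For $P_n$, a bound that is sharper in the polynomial factor is known~\cite{MLS}.}\label{tab}
\end{table}

We prove all three parts. Parts (a) and (b) already have short proofs in~\cite{CS}, and ours are only modestly shorter. The main saving is in (c), where the work lies. The further corollaries in~\cite{CS}, on language operations, automaton conversion and infinite languages, are deduced there from (c) and are not repeated here.

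\paragraph{The halving bound.}
Call a set $K\subseteq\Sigma^d$ a \emph{segment} of $L$, of degree $d$, if $xKy\subseteq L$ for some words $x,y$. Part (c) follows from the next statement, without using (a) or (b).

\begin{result}[Theorem~\ref{thm:halving}]
Let $L\subseteq\Sigma^n$, and let $m:[0,\infty)\to[1,\infty)$ be log-convex with $m(0)=1$. If every segment of $L$ of degree $d$ has at most $m(d)$ words, then
\[
\rpn(L)\ge\frac{|L|}{m(n/2)\,m(n/4)\,m(n/8)\cdots}\,.
\]
\end{result}

\subsection{Organization}

Section~\ref{sec:prelim} recalls standard facts about expressions. Section~\ref{sec:general} proves the halving bound and parts (a) and (b). Section~\ref{sec:app} proves part (c), and ends with a sharpening that is not needed for Result~\ref{res:main}. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $L\subseteq\Sigma^n$ be nonempty, with $n\ge1$. An expression is \emph{plain} if it uses only letters, union and concatenation.

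\paragraph{Plain expressions suffice.}
Given any expression for $L$, remove $\emptyset$ by the usual simplification rules. Every subexpression now describes a nonempty segment of $L$, by induction from the root, and so is homogeneous. Starred subexpressions have degree $0$. A maximal subexpression of degree $0$ describes $\{\varepsilon\}$ and is a factor of a concatenation, so it can be deleted. The result is plain, and it has no more nodes and no more letters than before.

We write $|T|$ for the number of words described by $T$, and $\leaf(T)$ for its number of leaves. Let $\leaf(L)$ be the minimum of $\leaf(R)$ over plain expressions $R$ for $L$, and put $\leaf(\emptyset)=0$. Then $\rpn(L)=2\,\leaf(L)-1\ge\leaf(L)\ge n$.

\paragraph{Substitution by position.}
As in~\cite{EKSW}, each leaf of a plain expression for $L$ has a \emph{position}. The root gets the interval $[n]$, a union passes its interval to both children, and a concatenation splits its interval according to the degrees of its children. Tag a letter $\sigma$ at position $i$ as $(\sigma,i)$. By induction, the tagged expression describes
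\[
\{(w_1,1)\cdots(w_n,n):w\in L\}.
\]
We may therefore replace each $(\sigma,i)$ by a letter, by $\varepsilon$ or by $\emptyset$, depending on both $\sigma$ and $i$. This gives an expression for the image of $L$, where a word is discarded if one of its letters is sent to $\emptyset$.

\section{General lower bounds}\label{sec:general}

For a plain homogeneous expression $T$, let $\rho(T)=|T|/\leaf(T)$ be its number of words per leaf. A letter has $\rho=1$. Leaves add up under both operations, while the number of words is subadditive under union and multiplicative under concatenation. Hence
\begin{align}
\rho(T_1+T_2)&\le\max\{\rho(T_1),\rho(T_2)\},\label{eq:union}\\
\rho(T_1T_2)=\rho(T_2T_1)&\le\rho(T_1)\,|T_2|.\label{eq:concat}
\end{align}

\subsection{The halving bound}

\begin{thm}[Halving bound]\label{thm:halving}
Let $L\subseteq\Sigma^n$, and let $m:[0,\infty)\to[1,\infty)$ be log-convex with $m(0)=1$. Suppose that every segment of $L$ of degree $d$ has at most $m(d)$ words. Then
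\[
\leaf(L)\ge|L|/H(n),\qquad\text{where } H(x)=\prod_{j\ge1}m(x/2^j).
\]
\end{thm}

\begin{proof}
The product converges, since convexity gives $0\le\log m(x/2^j)\le2^{-j}\log m(x)$. The function $H$ is log-convex, being a product of log-convex functions. So for $a\ge b$,
\begin{equation}\label{eq:key}
\frac{H(a+b)}{H(a)}\ge\frac{H(2b)}{H(b)}=m(b).
\end{equation}
We show by induction that $\rho(T)\le H(\deg T)$ for every subexpression $T$ of a plain expression for $L$. For a letter this holds because $H\ge1$, and for a union it follows from~\eqref{eq:union}. For a concatenation of factors of degrees $a\ge b$, the second of these describes a segment with at most $m(b)$ words. By~\eqref{eq:concat} and~\eqref{eq:key}, $\rho(T)\le H(a)\,m(b)\le H(a+b)$. At the root this is the theorem.
\end{proof}

\subsection{The arithmetic and log-product bounds}

\begin{proof}[Proof of Result~\ref{res:main}\,\textup{(a)}]
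Take a shortest plain expression for $L$. Replace $(\sigma,i)$ by $x_i^\sigma$, and read union as $+$ and concatenation as $\times$. Nothing cancels, so at every node the monomials are the images of the tagged words. At the root these are $x_1^{w_1}\cdots x_n^{w_n}$ for $w\in L$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}\,\textup{(b)}]
Take a plain expression $R$ for $L$. Starting at the root, replace each union by its child of larger $\rho$, and at each concatenation continue into the factor of larger degree, leaving the other factor as it is. Break ties arbitrarily. When a letter is reached, what remains is a log-product expression $B$ for a subset of $L$. By~\eqref{eq:union} and~\eqref{eq:concat}, $\rho(R)$ is at most the product of the word counts of the factors left behind, which is $|B|$. Thus $|L|/\leaf(R)\le|B|\le h$.
\end{proof}

\section{Applications and limits of the halving bound}\label{sec:app}

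Put $x_j=n/2^j$. If $t=\lfloor\log n\rfloor$ and $\theta=\log n-t$, then summing exponents gives
\begin{equation}\label{eq:prod}
x_1x_2\cdots x_t=2^{\theta(1-\theta)/2}\,n^{(\log n-1)/2},
\end{equation}
and the first factor on the right lies between $1$ and $2$.

\subsection{Uniform languages}

A binary language is \emph{uniform} if all its words have the same number of ones.

\begin{thm}\label{thm:uniform}
Every uniform $L\subseteq\{0,1\}^n$ satisfies $\leaf(L)\ge|L|\,2^{-n}\,n^{(\log n-1)/4}$.
\end{thm}

\begin{proof}
Segments of $L$ are uniform, so one of degree $d$ has at most $\binom d{\lfloor d/2\rfloor}\le2^d/\sqrt{d+1}$ words.\footnote{For this standard estimate, put $r=\lceil d/2\rceil$. Then $2^{-d}\binom d{\lfloor d/2\rfloor}=\prod_{i=1}^r\frac{2i-1}{2i}$, whose square is at most $\prod_{i=1}^r\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac1{2r+1}$.}
The function $m(x)=2^x/\sqrt{x+1}$ is log-convex, is at least $1$, and has $m(0)=1$. By~\eqref{eq:prod},
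\[
H(n)=2^n\prod_{j\ge1}(1+x_j)^{-1/2}\le2^n(x_1\cdots x_t)^{-1/2}\le2^n\,n^{-(\log n-1)/4}.\qedhere
\]
\end{proof}

Recall that $\binom{2k}k\ge4^k/(2k)$. The language $D_{2n}$ is uniform and has $\binom{2n}n/(n+1)$ words, so Theorem~\ref{thm:uniform} gives $\leaf(D_{2n})\ge n^{(\log n)/4-O(1)}$. Words with few ones are handled by a standard averaging argument.

\begin{cor}\label{cor:binom}
Let $1\le k\le n/2$, and let $L\subseteq B_{n,k}$ have $\delta\binom nk>0$ words. Then
\[
\leaf(L)\ge\delta n(2k)^{(\log k)/4-2}.
\]
Moreover, $\leaf(T_{n,k})\ge\leaf(B_{n,k})$.
\end{cor}

\begin{proof}
Take a plain expression for $L$ with $\leaf(L)$ leaves, and a uniformly random set $S$ of $2k$ positions. Outside $S$, replace $0$ by $\varepsilon$ and $1$ by $\emptyset$. The result describes a language $L_S\subseteq B_{2k,k}$. Each leaf lies in $S$ with probability $2k/n$, and each word survives with probability $\binom{2k}k/\binom nk$. Theorem~\ref{thm:uniform} gives
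\[
\frac{2k}n\,\leaf(L)\ge\mathbb E\,\leaf(L_S)\ge\delta\binom{2k}k4^{-k}(2k)^{(\log k)/4}\ge\delta\,(2k)^{(\log k)/4-1}.
\]
For $T_{n,k}$ we use the envelope construction of Jerrum and Snir~\cite{JS}, as in~\cite{CS}. In a plain expression for $T_{n,k}$, delete a child of a union whenever the minimum number of ones in its words exceeds that of its sibling. By induction, each remaining node keeps exactly those of its words that have the fewest ones. The root then describes $B_{n,k}$.
\end{proof}

For $k\ge2^{16}$ the bound is at least $\delta nk^{(\log k)/8}$. For smaller $k$ we have $\rpn(L)\ge2n-1\ge\sqrt2\,n\ge\delta nk^{(\log k)/512}$. So $\rpn(L)\ge\delta nk^{\Omega(\log k)}$ holds over the whole range of $k$.

\subsection{The divisibility and parity languages}

Both bounds come from a property familiar in coding theory. A language \emph{detects bursts of length $s$} if no two distinct words of it differ only within $s$ consecutive positions.

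\begin{thm}\label{thm:burst}
If $L\subseteq\{0,1\}^n$ detects bursts of length $s$, where $1\le s\le n$, then $\leaf(L)\ge|L|\,2^{-n}(n/s)^s$.
\end{thm}

\begin{proof}
A word in a segment of degree $d$ is determined by its first $\max\{0,d-s\}$ letters. So we may take $m(x)=2^{\max\{0,x-s\}}$. Let $r=\lfloor\log(n/s)\rfloor$, so that $x_r\ge s>x_{r+1}$. Then
\[
\log H(n)=\sum_{j=1}^r(x_j-s)=n-x_r-rs\le n-(r+1)s\le n-s\log(n/s).\qedhere
\]
\end{proof}

\begin{cor}[Divisibility]
For odd $p\ge3$, we have $\leaf(\Ldiv)\ge n^{-1}p^{\log(n/\log p)-1}$.
\end{cor}

\begin{proof}
Assume $n\ge\log p$, since otherwise the bound is below $1$. Let $s=\lfloor\log p\rfloor$. If two distinct numbers differ only within $s$ consecutive bits, their difference is $2^ic$ with $0<|c|<2^s\le p$, which the odd number $p$ does not divide. So Theorem~\ref{thm:burst} applies. As $|\Ldiv|\ge2^n/p$, it gives
\[
\leaf(\Ldiv)\ge\frac1p\Big(\frac ns\Big)^s\ge\frac1p\Big(\frac n{\log p}\Big)^{\log p-1}\ge n^{-1}p^{\log(n/\log p)-1}.\qedhere
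\]
\end{proof}

\begin{cor}[Parity]\label{cor:parity}
For $k\ge2$ and even $n$, we have $\leaf(\Leven)\ge(n/(2k-2))^{k-1}$.
\end{cor}

\begin{proof}
Let $s=k-1$, and assume $n\ge s$, since otherwise the bound is below $1$. At position $i$, replace the letter $k$ by $0$, the letter $j\in[s]$ with $j\equiv i\pmod s$ by $1$, and every other letter by $\emptyset$. The image $L'$ consists of the binary words with an even number of ones in each residue class of positions modulo $s$. (The condition on the letter $k$ is automatic, because $n$ is even.) Hence $|L'|=2^{n-s}$. Any $s$ consecutive positions lie in different classes, so $L'$ detects bursts of length $s$. Theorem~\ref{thm:burst} gives $\leaf(\Leven)\ge\leaf(L')\ge2^{-s}(n/s)^s$.
\end{proof}

If $n\ge2k-2$, this bound is at least $(n/(4k\ln k))^{k-2}$, the bound of~\cite{CS}. For smaller $n$, the latter is at most $1$.

\subsection{The permutation language}

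\begin{thm}
We have $\leaf(P_n)=\Omega(4^nn^{-(\log n)/4-0.7})$.
\end{thm}

\begin{proof}
If $xKy\subseteq P_n$ with $K\subseteq[n]^d$, then every word of $K$ is an ordering of the $d$ letters missing from $xy$. So $|K|\le d!\le e\sqrt d\,(d/e)^d$ for $d\ge1$, by Stirling's inequality. Put $m(x)=e\sqrt x\,(x/e)^x$ for $x\ge1$, and $m(x)=1$ for $x\le1$. The two definitions agree at $1$. For $x\ge1$, the derivative $\ln x+1/(2x)$ of $\ln m$ is positive and increasing. So $m$ is log-convex and at least $1$.

The function $u(x)=(x/(4e))^x$ satisfies $(x/e)^x=u(2x)/u(x)$, so the product $H(n)$ telescopes. With $t=\lfloor\log n\rfloor$ we have $1\le x_t<2$, and~\eqref{eq:prod} gives
\[
H(n)=e^t\,(x_1\cdots x_t)^{1/2}\,\frac{u(n)}{u(x_t)}=O\Big(n^{\log e+(\log n-1)/4}\Big(\frac n{4e}\Big)^n\Big).
\]
Since $|P_n|=n!\ge\sqrt n\,(n/e)^n$, Theorem~\ref{thm:halving} yields $\leaf(P_n)=\Omega(4^nn^{-(\log n)/4+3/4-\log e})$. Finally, $3/4-\log e>-0.7$.
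\end{proof}

This completes the proof of Result~\ref{res:main}.

\subsection{Limitations of the halving bound}

Inequality~\eqref{eq:concat} ignores the leaves of one factor. In a balanced expression this loses a factor of $2$ per level, or $n$ in total. Counting the leaves of both factors, as in~\cite{MLS}, recovers this factor for languages that detect bursts.

\begin{prop}\label{prop:tight}
If $L\subseteq\{0,1\}^n$ detects bursts of length $s\ge1$, then $\leaf(L)\ge|L|\,2^{-n}f(n)$, where $f(x)=(x/(4s+4))^{s+1}$.
\end{prop}

\begin{proof}
For a subexpression $T$ of a plain expression for $L$, put $\mu(T)=|T|\,2^{-\deg T}$. As in Theorem~\ref{thm:burst}, $\mu(T)\le2^{-\min\{\deg T,s\}}$. We show by induction that $\leaf(T)\ge\mu(T)f(\deg T)$. This is clear if $\deg T\le4s+4$, and it is preserved by unions.

Otherwise $T$ is a concatenation of factors $T_1,T_2$ of degrees $a\ge b$, with $a>2s+2$. Since $\mu(T)=\mu(T_1)\mu(T_2)$,
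\[
\leaf(T)\ge\mu(T_1)f(a)+\mu(T_2)f(b)\ge\mu(T)\big(2^{\min\{b,s\}}f(a)+2^sf(b)\big).
\]
If $b\ge s$, the bracket is at least $f(a+b)$ by convexity of $x^{s+1}$. If $b<s$, its first term suffices, because $f(a+b)/f(a)\le e^{(s+1)b/a}\le e^{b/2}\le2^b$.
\end{proof}

Applied to the language $L'$ from Corollary~\ref{cor:parity}, this gives $\leaf(\Leven)\ge2^{1-k}(n/(4k))^k$. With the upper bound $\rpn(\Leven)=O(k2^kn^k)$ from~\cite{CS}, we obtain $\rpn(\Leven)=\Theta(n^k)$ for every fixed $k\ge2$ and even $n$. The case $k=2$ is the known quadratic bound for the XOR language~\cite{EKSW}.

\section{Conclusion}\label{sec:conc}

The explicit lower bounds of~\cite{CS} all follow from inequality~\eqref{eq:key}, which says that the even cut is the extremal one when the growth function is log-convex. For each language, one only has to count the words in a single segment and multiply the counts at lengths $n/2,n/4,n/8,\dots$

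\subsection{Open problems}

Theorem~\ref{thm:uniform} gives $\rpn(B_{2n,n})\ge n^{(\log n)/4-O(1)}$, while the upper bound in~\cite{CS} is $n^{\log n+O(1)}$.

\begin{problem}
Determine the correct constant in front of $\log n$ in this exponent.
\end{problem}

\begin{problem}
Find a general condition on $m$ under which the halving bound can be improved by a factor of order $n$, as in Proposition~\ref{prop:tight} for fixed $s$.
\end{problem}

\end{document}
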